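\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}

\title[Nonconvex sublevel sets on a rounded tetrahedron]
{Nonconvex Sublevel Sets for the Special Lagrangian Equation
on a Rounded Tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Qiu's theorem that, for every phase in
$(\pi/2,\pi)$, the special Lagrangian equation with zero boundary data on
a smooth uniformly convex domain in $\R^3$ can have a solution with a
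nonconvex sublevel set. The domain is a long, flat tetrahedron with rounded
edges, and the proof compares the solution with two quadratic polynomials.
\end{abstract}

\maketitle

\section{Introduction}

If $A$ is a real symmetric $n\times n$ matrix with eigenvalues
$\lambda_1\le\dots\le\lambda_n$, write
\[
 \F_n(A)=\arctan\lambda_1+\dots+\arctan\lambda_n .
\]
We study the Dirichlet problem
\begin{equation}\label{eq:Dirichlet}
 \begin{cases}
  \F_n(D^2u)=\Theta&\text{in }\Omega,\\
  u=0&\text{on }\partial\Omega
 \end{cases}
\end{equation}
for the special Lagrangian equation of Harvey and Lawson \cite{HL82}, where
$\Omega\subset\R^n$ is smooth, bounded and uniformly convex. Its solvability
theory goes back to Caffarelli, Nirenberg and Spruck \cite{CNS}. In the
supercritical range $(n-2)\pi/2<\Theta<n\pi/2$, classical solutions are
provided by Collins, Picard and Wu \cite{CPW}; see Lu \cite{Lu} for a
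treatment that includes the critical phase $(n-2)\pi/2$.

Must the sublevel sets of $u$ be convex? In the plane, Zhang and Zhou
\cite{ZhangZhou} proved a power convexity theorem for \eqref{eq:Dirichlet}.
For $n=3$ the answer is yes when $\Theta\ge\pi$, since all eigenvalues of
$D^2u$ are then positive. It is also yes when $\Theta=\pi/2$, where the
equation becomes $\sigma_2(D^2u)=1$ and the results of Ma and Xu \cite{MaXu}
and Salani \cite{Salani} apply. Qiu \cite{Qiu} recently showed that the
answer is no for all the phases in between.

\begin{theorem}[Qiu]\label{thm:main}
Let $n=3$ and $\pi/2<\Theta<\pi$. There is a smooth, bounded, uniformly
convex domain $\Omega\subset\R^3$ on which \eqref{eq:Dirichlet} has a unique
solution $u\in C^\infty(\Omega)\cap C^{0,1}(\overline\Omega)$, and this
solution has a regular value $c<0$ such that $\{u<c\}$ is not convex.
\end{theorem}

Qiu builds an approximate solution from a family of planar Monge--Amp\`ere
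solutions, obtained as partial Legendre transforms of harmonic polynomials.
He computes the curvature of its level surfaces, closes the zero level with
a quartic term, proves that the enclosed domain is uniformly convex, and
stretches it in one direction. The scheme of stretching a domain and then
passing a convexity defect to the true solution by barriers is due to Wang
\cite{Wang}, who used it for the constant mean curvature equation. Versions
of it appear in \cite{Zhang,LLMQ,LMQS} and are surveyed in \cite{Survey}.

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. As in
\cite{Wang,Qiu}, we stretch in one direction, and as in \cite{Zhang,Qiu},
we test convexity at three points. The new step is to flatten the domain in
a second direction as well. This makes it unnecessary to construct an
approximate solution or to compute the curvature of any level set.

The argument is modelled on the polynomial
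\[
 q(x,y,z)=y(y-x)-3z,
\]
whose level surfaces are saddles. It equals $-4$ at the points
$(2,1,1)$ and $(-2,-1,1)$, and $-3$ at their midpoint. We place the two
points on two faces of a tetrahedron on which $q\le0$. After stretching in
$x$ and flattening in $z$, these two directions contribute almost $0$ and
almost $\pi/2$ to the phase. Adding a small multiple of $z^2$ to $q$ then
leads to a lower barrier in the whole domain, while adding a multiple of
$(x-2)^2$ leads to an upper barrier on a face. The same proof works in every
dimension $n\ge3$ for $(n-2)\pi/2<\Theta<(n-1)\pi/2$; see
Remark~\ref{rem:higher}.

\section{Construction of the example}

Throughout, $\Theta\in(\pi/2,\pi)$ is fixed, and $\alpha>0$ is defined by
\begin{equation}\label{eq:alpha}
 \Theta=\frac\pi2+\arctan\alpha .
\end{equation}

We take existence from the following case of \cite[Theorem~1.1]{CPW}.
\emph{Let $\Omega\subset\R^n$ be a smooth bounded domain, and let the phase
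$\Theta$ lie in $((n-2)\pi/2,\,n\pi/2)$. If some
$\underline u\in C^\infty(\overline\Omega)$ vanishes on $\partial\Omega$ and
satisfies $\F_n(D^2\underline u)\ge\Theta$, then \eqref{eq:Dirichlet} has a
solution in $C^\infty(\Omega)\cap C^3(\overline\Omega)$.}

We also use the usual comparison principle: if
$v,w\in C^2(\Omega)\cap C(\overline\Omega)$ satisfy
$\F_n(D^2v)\ge\F_n(D^2w)$ in $\Omega$ and $v\le w$ on $\partial\Omega$, then
$v\le w$ in $\Omega$. Otherwise $v-w+\delta|\cdot|^2$ would have an interior
maximum for small $\delta>0$. There $D^2v+2\delta I\le D^2w$, which forces
$\F_n(D^2v)<\F_n(D^2w)$.

\subsection{The rounded tetrahedron}

The affine functions
\[
 \ell_{1,2}=\pm(x-y)-z,\qquad \ell_{3,4}=\pm(x+y)+z-6
\]
define the tetrahedron
\[
 T=\{\ell_1,\dots,\ell_4\le0\}=\{|x-y|\le z,\ \ |x+y|\le6-z\}.
\]
We round its edges by setting
\begin{equation}\label{eq:G}
 \rho=\sum_{j=1}^4e^{200\,\ell_j}-5,\qquad G=\{\rho<0\}.
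\end{equation}

\begin{lemma}\label{lem:domain}
The function $\rho$ has positive definite Hessian, and $G$ is a smooth,
bounded, uniformly convex domain containing $T$. Moreover,
\begin{equation}\label{eq:h}
 h(x,y,z):=y(y-x)-3z+\frac{z^2}{100}-\frac12<0
 \qquad\text{on }\overline G.
\end{equation}
\end{lemma}

\begin{proof}
We have $\rho\le-1$ on $T$, so $T\subset G$. On $\overline G$, each $\ell_j$
is at most $(\log5)/200<\delta:=1/100$. Thus $|x-y|\le z+\delta$ and
$|x+y|\le6-z+\delta$, which give
\[
 |x|,|y|\le3+\delta,\qquad -\delta\le z\le6+\delta .
\]
In particular $G$ is bounded, and on $\overline G$
\[
 y(y-x)-3z\le(3+\delta)(z+\delta)-3z=\delta(z+3+\delta)<\frac1{10},
 \qquad \frac{z^2}{100}<\frac25 .
\]
This proves \eqref{eq:h}. The vectors $D\ell_j$ span $\R^3$, so
$D^2\rho=200^2\sum_je^{200\ell_j}D\ell_j\otimes D\ell_j>0$. Being convex and
somewhere negative, $\rho$ has no critical point on $\{\rho=0\}$. Hence
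$\partial G$ is smooth and has positive principal curvatures.
\end{proof}

\subsection{Stretching and flattening}

For $0<\e\le1/18$, let
\[
 (X,Y,Z)=A_\e(x,y,z)=\Bigl(\frac x\e,\;y,\;\e z\Bigr),
 \qquad \Omega_\e=A_\e(G).
\]
As a linear image of $G$, the domain $\Omega_\e$ is smooth, bounded and
uniformly convex. The function $\rho\circ A_\e^{-1}$ vanishes on
$\partial\Omega_\e$ and has positive definite Hessian on
$\overline{\Omega_\e}$, so a large multiple of it can serve as
$\underline u$. Therefore \eqref{eq:Dirichlet} has a solution
$u_\e\in C^\infty(\Omega_\e)\cap C^{0,1}(\overline{\Omega_\e})$. By
comparison, it is unique and $u_\e\le0$.

The rotation $(x,y,z)\mapsto(-x,-y,z)$ permutes the $\ell_j$ and commutes
with $A_\e$. By uniqueness, it leaves $u_\e$ invariant. We shall estimate
$u_\e$ at the images $P_\pm=A_\e p_\pm$ and $P_*=A_\e p_*$ of the points
\[
 p_+=(2,1,1),\qquad p_-=(-2,-1,1),\qquad p_*=(0,0,1)
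\]
of $T$; see Figure~\ref{fig:T}. They satisfy
\begin{equation}\label{eq:points}
 P_*=\tfrac12(P_++P_-),\qquad u_\e(P_-)=u_\e(P_+).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,every node/.style={font=\small}]
 \foreach \s in {1,-1}{
  \filldraw[fill=blue!10,draw=blue!55!black]
   plot[domain=0:360,samples=90,variable=\t]
   ({\s*(2.1429+0.8571*cos(\t))},
    {\s*(-0.4286+0.4286*cos(\t)+2.5355*sin(\t))}) -- cycle;
 }
 \draw[thick] (-3,-3) rectangle (3,3);
 \draw[thick] (-3,-3) -- (3,3);
 \draw[dashed] (-2,-1) -- (2,1);
 \fill (2,1) circle (2.2pt) node[below right] {$p_+$};
 \fill (-2,-1) circle (2.2pt) node[above left] {$p_-$};
 \filldraw[fill=white] (0,0) circle (2.2pt);
 \node[above left] at (0,0) {$p_*$};
 \node at (-0.1,-2.3) {$z=x-y$};
 \node at (0.1,2.3) {$z=y-x$};
 \node[below] at (0,-3) {$y=-3$};
 \node[right] at (3,0) {$x=3$};
\end{tikzpicture}
\caption{The two lower faces of $T$, projected to the $(x,y)$-plane. The
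points $p_\pm$ lie on these faces, and $p_*$ lies above their common edge.
The upper barrier of Proposition~\ref{prop:upper} is negative in the right
ellipse; the left ellipse is its rotated copy.}
\label{fig:T}
\end{figure}

\subsection{Comparison with two quadratic polynomials}

\begin{proposition}[The midpoint]\label{prop:lower}
If $a>\alpha$, then $u_\e(P_*)>-7a/4$ for all small $\e$.
\end{proposition}

\begin{proof}
Let $\underline W=\frac a2\,h\circ A_\e^{-1}$. By \eqref{eq:h},
$\underline W<0$ on $\partial\Omega_\e$. Its Hessian is the constant matrix
\[
 D^2\underline W=a
 \begin{pmatrix}
  0&-\e/2&0\\
  -\e/2&1&0\\
  0&0&(10\e)^{-2}
 \end{pmatrix},
\]
whose eigenvalues tend to $0$, $a$ and $+\infty$ as $\e\to0$. Thus
$\F_3(D^2\underline W)\to\arctan a+\pi/2$, which exceeds $\Theta$ by
\eqref{eq:alpha}. For small $\e$, comparison gives $u_\e\ge\underline W$, and
so
\[
 u_\e(P_*)\ge\frac a2\,h(0,0,1)>-\frac{7a}4. \qedhere
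\]
\end{proof}

For the upper bound we compare on a single face. Restricting a subsolution
to an affine subspace is a standard device (see \cite{HL14} for a general
theory); here it needs only the min--max formula for eigenvalues.

\begin{proposition}[The endpoints]\label{prop:upper}
If $0<b<\alpha$, then $u_\e(P_\pm)\le-2b$ for all small $\e$.
\end{proposition}

\begin{proof}
The point $p_+$ lies on the triangle
\[
 \Sigma=\{(x,y,x-y):-3\le y\le x\le3\},
\]
which is the face $T\cap\{z=x-y\}$. Put
\[
 g(x,y)=(y+3)(y-x)+9(x-2)^2,\qquad
 \overline W(X,Y,Z)=\frac b2\,g(\e X,Y).
\]
On the edges $y=-3$ and $y=x$ we have $g=9(x-2)^2$, and on the edge $x=3$ we
have $g=y^2$. Hence $u_\e\le0\le\overline W$ on the three edges of the
triangle $A_\e(\Sigma)\subset\Omega_\e$.

Suppose that the maximum of $u_\e-\overline W$ over this triangle is
positive. It is then attained at a relative interior point $P$. Let $\Pi$ be
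the two-dimensional subspace parallel to the triangle. For every unit vector
$\xi\in\Pi$,
\[
 D^2u_\e(P)[\xi,\xi]\le D^2\overline W[\xi,\xi]
 =b\bigl(\xi_2^2-\e\xi_1\xi_2+9\e^2\xi_1^2\bigr)
 \le b\bigl(\xi_2^2+\e\bigr),
\]
where we used $|\xi_1\xi_2|\le1/2$ and $9\e\le1/2$. Let
$\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $D^2u_\e(P)$. Since
$\dim\Pi=2$, the min--max formula gives $\lambda_2\le b+b\e$. Since $\Pi$
contains a unit vector with $\xi_2=0$, we also have $\lambda_1\le b\e$. The
equation at $P$ now yields
\begin{equation}\label{eq:contradiction}
 \Theta<\arctan(b\e)+\arctan(b+b\e)+\frac\pi2 .
\end{equation}
As $\e\to0$, the right-hand side tends to $\arctan b+\pi/2<\Theta$, so
\eqref{eq:contradiction} is false for small $\e$. For such $\e$ we conclude
that $u_\e\le\overline W$ on $A_\e(\Sigma)$. In particular, by
\eqref{eq:points},
\[
 u_\e(P_-)=u_\e(P_+)\le\frac b2\,g(2,1)=-2b. \qedhere
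\]
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a=\frac{21}{20}\alpha$ and $b=\frac{19}{20}\alpha$, so that $7a<8b$.
Fix $\e$ small enough for both propositions, and let $\Omega=\Omega_\e$ and
$u=u_\e$. Then
\[
 u(P_\pm)\le-2b<-\frac{7a}4<u(P_*).
\]
By Sard's theorem, $u$ has a regular value $c$ in the interval
$(-2b,-7a/4)$, and $c<0$. The set $\{u<c\}$ contains $P_+$ and $P_-$ but not
their midpoint $P_*$, so it is not convex.
\end{proof}

\begin{remark}\label{rem:explicit}
When $\Theta=3\pi/4$, we have $a=1.05$ and $b=0.95$, and $\e=1/100$ is small
enough. Indeed, $\F_3(D^2\underline W)>\Theta+0.01$, while the right-hand
side of \eqref{eq:contradiction} is less than $\Theta-0.01$. In this case
$\{u<c\}$ is nonconvex for every $c\in(-1.9,-1.84)$.
\end{remark}

\begin{remark}[Higher dimensions]\label{rem:higher}
Theorem~\ref{thm:main} also holds in $\R^n$ for $n\ge4$ and
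$(n-2)\pi/2<\Theta<(n-1)\pi/2$. Write $\Theta=(n-2)\pi/2+\arctan\alpha$, add
a variable $w\in\R^{n-3}$, and use
\[
 G'=\{\rho(x,y,z)+|w|^2<0\},\qquad
 A_\e(x,y,z,w)=(x/\e,\,y,\,\e z,\,\e w).
\]
On $\overline{G'}$ we have $(x,y,z)\in\overline G$ and $|w|^2\le5$. Hence
$h+\eta|w|^2<0$ there for some fixed $\eta>0$, and this polynomial replaces
$h$. The eigenvalues of $D^2\underline W$ now tend to $0$, $a$ and, $n-2$
times, $+\infty$, so Proposition~\ref{prop:lower} holds at the point
$A_\e(p_*,0)$. Proposition~\ref{prop:upper} is proved on the triangle
$\Sigma\times\{0\}\subset G'$, with $(n-2)\pi/2$ in place of $\pi/2$ in
\eqref{eq:contradiction}. The remaining steps are unchanged. The upper limit
on the phase is sharp, because solutions with $\Theta\ge(n-1)\pi/2$ are
convex.
\end{remark}

\end{document}
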